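\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\wid}{width}
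\DeclareMathOperator{\size}{size}

\title{Floer symmetries of hyperbolic link exteriors via bypass triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose $N$ is the exterior of a hyperbolic link with $k$ components in a rational homology sphere. We determine, up to finite index, the group of mapping classes of $\pa N$ that are invisible to the dimension of Floer homology. It is free abelian, and it is generated by twists of two explicit topological kinds. We also show that a bound on the dimensions of $2^k$ link Floer homology groups determines a parametrization of $\pa N$ up to these twists and a finite ambiguity. The main step is to exclude Anosov maps, which we do by comparing the grading shifts in the positive and the negative bypass triangles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The bypass exact triangle is due to Honda. It was proved for sutured Floer homology $SFH$ by Etnyre--Vela-Vick--Zarev \cite{EVZ} and for sutured instanton homology $SHI$ by Baldwin--Sivek \cite{BS}. On a torus, the same three sutures fit into two triangles, a positive and a negative one, which shift the surface grading in opposite directions (cf.\ Li--Ye \cite{LY}). Tang--Ye \cite{TY} assembled bypass maps into multi-graded hypercubes, in preparation for a comparison of $SFH$ with $SHI$ as conjectured by Kronheimer--Mrowka \cite{KM}. A spectral sequence for knots has since been constructed by Baldwin--Li--Sivek--Ye \cite{BLSY}, and an isomorphism is announced in \cite{Iso}. In this paper, we ask how much topology the vertices of such a hypercube remember.

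The setting is as follows. Throughout, $N$ is the exterior of a $k$-component link in a rational homology sphere, and the interior of $N$ has a complete hyperbolic metric of finite volume. We write $T_1,\dots,T_k$ for the components of $\pa N$, with the boundary orientation. A \emph{slope} on $T_i$ is a primitive element of $H_1(T_i;\Z)$, taken up to sign. For a tuple of slopes $x=(x_1,\dots,x_k)$, let $\ga_x$ consist of two oppositely oriented curves of slope $x_i$ on each $T_i$, and let
\[
s(x)=\dim_{\F}SFH(N,\ga_x),\qquad \F=\Z/2.
\]
This is the dimension of the link Floer homology of the cores of the Dehn filling $N(x)$. A \emph{parametrization} $b$ of $\pa N$ is a choice of an oriented basis $(u_i,v_i)$ of each $H_1(T_i;\Z)$. Its \emph{size} is the total dimension of the corresponding hypercube, namely
\[
\size(b)=\sum_{x\in\prod_i\{u_i,v_i\}}s(x).
\]
The group
\[
\cG=\prod_{i=1}^k SL(H_1(T_i;\Z))
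\]
acts freely and transitively on parametrizations. We write $\tau_a\in\cG$ for the Dehn twist along a slope $a$.

Only finitely many elements of $\cG$ extend over $N$. More generally, by Johannson \cite{Joh}, the mapping class group of a Haken manifold with incompressible boundary is virtually generated by twists along annuli and tori. Similarly, by Gordon \cite{Gor}, infinite families of links in $S^3$ with a common exterior come from twists along disks and annuli. Floer homology is less rigid. The twisted $I$-bundle over the Klein bottle has a Floer-theoretic symmetry that is not geometric \cite{BGW}, and twisting the band of a band sum preserves knot Floer homology \cite{HW}. The following twists turn out to account for all such phenomena on $\pa N$.

\begin{definition}\label{defn: twists}
For a slope $a$ on $T_i$, let $N(a)$ be the result of filling $T_i$ alone.
\begin{enumerate}[leftmargin=*]
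\item We call $a$ a \emph{disk slope} if $N(a)$ contains an embedded sphere whose algebraic intersection number with the core is nonzero. In this case $\tau_a$ is a \emph{disk twist}.
\item Slopes $a$ on $T_i$ and $a'$ on $T_j$, with $i\ne j$, form an \emph{annulus pair} if they have the same normal closure $\nc{a}=\nc{a'}$ in $\pi_1(N)$. In this case $\tau_a\tau_{a'}^{-1}$ is an \emph{annulus twist}.
\end{enumerate}
Let $G(N)\subset\cG$ be the subgroup generated by all disk twists and annulus twists.
\end{definition}

The names are only suggestive, since $N$ contains no essential disk or annulus. Our main theorem is the following.

\begin{theorem}\label{thm: main}
The group $G(N)$ is free abelian of rank at most $k$, and the size is constant on its orbits. For every $C$, the parametrizations of size at most $C$ lie in finitely many $G(N)$-orbits.
\end{theorem}

A \emph{cap} for $T_i$ is either a compact connected oriented $3$-manifold bounded by a torus, or a copy of $T^2\times[0,1]$ with two essential sutures on $T^2\times\{1\}$. It comes with an orientation-reversing identification of its unsutured boundary torus with $T_i$. The group $\cG$ acts on tuples $X=(X_1,\dots,X_k)$ of caps by changing the identifications. Let $\rk(X)$ be the dimension of $SFH(N\cup X)$, or of $\HF(N\cup X)$ if $N\cup X$ is closed. We define the group of \emph{Floer symmetries} by
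\[
\Gamma(N)=\{g\in\cG\mid \rk(gX)=\rk(X)\text{ for all }X\}.
\]
It contains every mapping class that preserves the bordered invariant of $N$ up to homotopy equivalence. Theorem \ref{thm: main} will follow from the next result, which is a Floer-theoretic counterpart of Johannson's theorem.

\begin{theorem}\label{thm: symmetry}
The group $G(N)$ is a subgroup of finite index in $\Gamma(N)$.
\end{theorem}

\begin{corollary}\label{cor: main}
\begin{enumerate}[leftmargin=*]
\item If no Dehn filling of $N$ contains a non-separating sphere, then $\Gamma(N)$ is finite, and there are only finitely many parametrizations of each size.
\item Let $g\in\cG$. The sequence $s(g^nx)$, $n\ge 0$, is bounded for every $x$ if and only if a positive power of $g$ lies in $G(N)$.
\item On each $T_i$, at most one slope is a disk slope or belongs to an annulus pair.
\end{enumerate}
\end{corollary}

\begin{example}
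By Myers \cite{Mye}, the generator of $H_1(S^1\times S^2)$ is represented by hyperbolic knots, and the meridian of such a knot is a disk slope. If $P$ is a dualizable pattern in a solid torus $V$ in the sense of \cite{Bra,GM,MP}, then the meridians of $P$ and $V$ have the same normal closure in $\pi_1(V\setminus P)$. Some assumption on $N$ is necessary in Theorem \ref{thm: main}, because $T^2\times[0,1]$ has a group of symmetries isomorphic to $SL_2(\Z)$.
\end{example}

\begin{remark}
For $k=1$, these results can be read off from the immersed curves of Hanselman--Rasmussen--Watson \cite{HRW} and the sphere detection theorem of Alishahi--Lipshitz \cite{AL}. For $k\ge2$, the bordered invariant has no comparable classification, and a large change of slope on one cusp can be compensated on another. The work of Lipshitz--Ozsv\'ath--Thurston \cite{LOT13} concerns a related but different question, namely the faithfulness of the mapping class group action on the whole category of bordered modules. We study the stabilizer of a single object.
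\end{remark}

\begin{remark}
Our results fall short of a classification of the Dehn fillings of $N$ with bounded Floer homology, since Theorem \ref{thm: main} needs a bound at all $2^k$ vertices. They also do not extend the Kronheimer--Mrowka isomorphism itself. All proofs are on the Heegaard Floer side, and nothing from \cite{TY,BLSY,Iso} is used in them. Granting the isomorphism of \cite{Iso} for link exteriors, the dimension of $SHI$ can be compared with that of $SFH$ over $\mathbb C$, but we do not prove an instanton version here.
\end{remark}

\section{Sketch of the proofs}

\subsection{Symmetries and twists}
The bordered invariant of $N$ has a model with $\size(b)$ generators over a finite algebra. Hence the parametrizations of bounded size lie in finitely many $\Gamma(N)$-orbits, and the problem is to compute $\Gamma(N)$.

Dehn twists are surgeries, so the surgery exact triangle shows that $G(N)\subset\Gamma(N)$. Conversely, suppose a product of Dehn twists lies in $\Gamma(N)$. We cap off all cusps but one with twisted $I$-bundles over the Klein bottle, which absorb the twists there. Only one twist remains, and its invisibility forces a non-separating sphere.

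It remains to prove the following theorem, which is the core of the paper. An element of $SL_2(\Z)$ is \emph{Anosov} if its trace has absolute value greater than $2$.

\begin{theorem}\label{thm: anosov}
If $g=(g_1,\dots,g_k)\in\Gamma(N)$, then no $g_i$ is Anosov.
\end{theorem}

\subsection{Reason for using both bypass triangles}
Dimensions alone do not seem to contradict an Anosov symmetry, so we use the grading by $H_1(N)$. Note that a Floer symmetry is not assumed to respect this grading.

Suppose $g$ has stretch factor $\la>1$. We find classes $\psi_n\in H^1(N;\Q)$ whose Thurston norms grow like $\la^n$, and sutures parallel to their boundary slopes for which $SFH$ has bounded dimension. The support of $SFH$ then breaks into boundedly many clusters that are far apart. A single bypass triangle only bounds the width of a cluster. The positive and the negative triangle together compute it, and they show that each cluster lies in a single $\psi_n$-grading. Thus distinct nontrivial gradings differ by at least $c\la^n$.

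On the other hand, filling one cusp along the boundary slope of $\psi_n$ lowers the Thurston norm. By hyperbolic geometry, it lowers it by only $o(\la^n)$. This produces two nontrivial gradings that are too close to each other.

\subsection{Organization}
In \S\ref{sec: farey}, we prove the statement about clusters in a combinatorial form. In \S\ref{sec: sfh}, we review the facts on sutured Floer homology that we need, treat Dehn twists, and deduce the main theorems from Theorem \ref{thm: anosov}. In \S\ref{sec: anosov}, we prove Theorem \ref{thm: anosov} in three steps.

\section{Combinatorial results for Farey systems}\label{sec: farey}
Let $E$ be a two-dimensional real vector space with a rational structure. Let $\Lambda_i\cong\Z^2$, for $i$ in a nonempty finite set $I$, be lattices with rational isomorphisms $\Lambda_i\otimes\R\to E^*$. We use the same letter for an element of $\Lambda_i$ and for its image in $E^*$. A \emph{Farey triangle} is a set of three slopes of the form $\{u,v,u+v\}$, where $(u,v)$ is a basis of $\Lambda_i$. An element of $E$ is \emph{irrational} if it is not a real multiple of a rational element. Such an element is nonzero on every slope.

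\begin{definition}\label{defn: farey}
A \emph{Farey system} assigns to every tuple of slopes $x=(x_i)_{i\in I}$ a finite set $P(x)$ of rational points of $E^*$, subject to the following condition. Fix all entries but the $i$-th and suppress them from the notation. Then for every basis $(u,v)$ of $\Lambda_i$ and both signs $\epsilon=\pm1$, each of the three sets
\begin{equation}\label{eq: three sets}
P(u+v),\qquad P(u)+\tfrac{\epsilon}{2}v,\qquad P(v)-\tfrac{\epsilon}{2}u
\end{equation}
is contained in the union of the other two.
\end{definition}

For $\chi\in E$, let
\[
f_\chi(x)=\max\chi(P(x))-\frac12\sum_{i\in I}|\chi(x_i)|,
\]
where $\max\varnothing=-\infty$. For a nonempty finite set $Q\subset E^*$, let $\wid_\chi Q=\max\chi(Q)-\min\chi(Q)$.

\begin{lemma}\label{lem: constant}
Suppose the condition on \eqref{eq: three sets} holds for one Farey triangle and both signs. Then for every $\chi\in E$, the function $f_\chi$ takes the same value at the three vertices.
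\end{lemma}
\begin{proof}
By continuity, we may assume that $\chi$ is irrational. Label the triangle so that $\chi(u)>0$ and $\chi(v)>0$. Among the maxima of $\chi$ on the three sets \eqref{eq: three sets}, the largest is attained at least twice. After subtracting a common constant, these maxima are
\[
\big(f_\chi(u+v),\ f_\chi(u),\ f_\chi(v)-\chi(u)\big)
\quad\text{and}\quad
\big(f_\chi(u+v),\ f_\chi(u)-\chi(v),\ f_\chi(v)\big)
\]
for $\epsilon=1$ and $\epsilon=-1$, respectively. Let $m$ be the largest of the three values of $f_\chi$. We may assume $m>-\infty$. The first triple shows that $f_\chi(u)=m$ if and only if $f_\chi(u+v)=m$. The second shows that $f_\chi(v)=m$ if and only if $f_\chi(u+v)=m$. Hence all three values equal $m$.
\end{proof}

In particular, for a Farey system whose sets are nonempty, the quantity
\begin{equation}\label{eq: omega}
\wid_\chi P(x)-\sum_{i\in I}|\chi(x_i)|=f_\chi(x)+f_{-\chi}(x)
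\end{equation}
is independent of $x$.

Now suppose that elements $g_i\in SL(\Lambda_i)$ all induce the same map $g$ on $E^*$, with eigenvalues $\la>1$ and $\la^{-1}$. Fix a nonzero rational $\psi\in E$. Let $a_i$ be the slope in $\Lambda_i$ on which $\psi$ vanishes, and set $a=(a_i)_{i\in I}$ and $\psi_n=\psi\circ g^{-n}$. Then $\psi_n$ vanishes on every entry of $g^na$.

\begin{theorem}\label{thm: gap}
Let $P$ be a Farey system such that, for every $x$, the cardinality of $P(g^nx)$ is bounded for $n\ge0$. Then there exists $c>0$ such that, for all large $n$, any two distinct values of $\psi_n$ on $P(g^na)$ differ by at least $c\la^n$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem: constant}, we may assume that all sets $P(x)$ are nonempty. Write $\psi=\varphi+\varphi'$, where $\varphi\circ g=\la^{-1}\varphi$ and $\varphi'\circ g=\la\varphi'$. Both summands are nonzero and irrational, and
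\begin{equation}\label{eq: psi n}
\psi_n=\la^n\varphi+\la^{-n}\varphi'.
\end{equation}

We first construct the clusters. Choose a Farey neighbor $b_i$ of $a_i$. Let $\cX_i$ be the vertex set of a finite polygon made of Farey triangles that contains the edges $\{a_i,b_i\}$ and $\{g_ia_i,g_ib_i\}$, and let $\cX=\prod_i\cX_i$. Set
\[
L_n=\bigcup_{x\in\prod_i\{a_i,b_i\}}\varphi(P(g^nx))\subset\R.
\]
Every vertex of the polygon is reached from either of the two edges by a chain of triangles inside the polygon. Moreover, $|\varphi|=O(\la^{-n})$ on $g_i^n\cX_i$. Applying \eqref{eq: three sets} a bounded number of times, we see that for $x\in g^n\cX$, the set $\varphi(P(x))$ lies within distance $O(\la^{-n})$ of $L_n$, and also of $L_{n+1}$. Hence the sets $L_n$ converge in the Hausdorff metric to a set $L$. The set $L$ is finite because the cardinalities of the $L_n$ are bounded.

Choose $\delta>0$ so that distinct points of $L$ are more than $4\delta$ apart. Choose $n_0$ so that, for $n\ge n_0$ and $x\in g^n\cX$, the set $\varphi(P(x))$ lies within distance $\delta$ of $L$ and $|\varphi(x_i)|<\delta$ for all $i$. For such $x$, the set $P(x)$ is the disjoint union of the \emph{clusters}
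\[
P^\ell(x)=\{p\in P(x)\mid |\varphi(p)-\ell|\le\delta\},\qquad \ell\in L.
\]
The shifts in \eqref{eq: three sets} change $\varphi$ by less than $\delta/2$. Therefore each $P^\ell$ satisfies the condition of Definition \ref{defn: farey} for all triangles of the polygons $g_i^n\cX_i$, with the other entries also in $g^n\cX$.

Next we compute the width of a cluster. Any two tuples in $\bigcup_{n\ge n_0}g^n\cX$ are connected by such triangles. By Lemma \ref{lem: constant}, the set $P^\ell(x)$ is either empty for all these tuples or nonempty for all of them. In the latter case,
\[
\omega_\ell(\chi)=\wid_\chi P^\ell(x)-\sum_{i\in I}|\chi(x_i)|
\]
is independent of $x$. Taking $x=g^na$ and letting $n\to\infty$ gives $\omega_\ell(\varphi)=0$.

Taking one fixed $x$ instead, we see that $\omega_\ell$ is piecewise linear, with rational walls and rational linear pieces. Since $\varphi$ is irrational, $\omega_\ell$ agrees with a single rational linear function on a conic neighborhood of $\varphi$. This function vanishes at $\varphi$, so it is zero. By \eqref{eq: psi n}, the class $\psi_n$ lies in this neighborhood for large $n$, and then
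\[
\wid_{\psi_n}P^\ell(g^na)=\omega_\ell(\psi_n)=0.
\]

Finally, let $p,p'\in P(g^na)$ satisfy $\psi_n(p)\ne\psi_n(p')$. Then $p$ and $p'$ lie in different clusters, so $|\varphi(p-p')|>2\delta$. By \eqref{eq: omega}, we have $|\varphi'(p-p')|=O(\la^n)$. Thus \eqref{eq: psi n} gives $|\psi_n(p-p')|\ge2\delta\la^n-O(1)$.
\end{proof}

\section{Sutured Floer homology}\label{sec: sfh}

\subsection{Review of the constructions}
We use Juh\'asz's sutured Floer homology \cite{Juh} with coefficients in $\F$. A closed manifold $Y$ is regarded as the sutured manifold obtained by removing a ball with one suture, so that its homology is $\HF(Y)$. Removing a further ball doubles the dimension, and so does a connected sum with $S^1\times S^2$ \cite[\S 9]{Juh}.

Let $H=H_1(N;\R)$, and let $V_x=SFH(-N,-\ga_x)$, which has dimension $s(x)$. We grade $V_x$ by half of the Poincar\'e dual of the relative first Chern class, taken with respect to the standard trivialization along the sutured tori. Let $\supp(x)\subset H$ be the finite set of rational points where $V_x$ is nonzero. Brackets denote a shift of the grading.

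\begin{proposition}[\cite{EVZ,Hon,HKM}]\label{prop: bypass}
Fix the slopes on all cusps but $T_i$, and let $(u,v)$ be a basis of $H_1(T_i;\Z)$. For each $\epsilon=\pm1$, the groups
\[
V_{u+v},\qquad V_u[\epsilon v/2],\qquad V_v[-\epsilon u/2]
\]
fit into an exact triangle of grading-preserving maps.
\end{proposition}

These are the positive and the negative bypass triangles. The maps are the gluing maps of basic slices. The relative Euler class of a basic slice is dual, up to sign, to the third slope of the Farey triangle \cite[\S 4.3]{Hon}, and this gives the shifts.

We write $\|\cdot\|_M$ for the Thurston norm on $H^1(M;\R)$.

\begin{proposition}[{\cite[Theorem 1.4]{FJR}}]\label{prop: width}
Let $(M,\ga)$ be an irreducible balanced sutured manifold whose boundary consists of tori, each with two essential sutures. If $\psi\in H^1(M;\Q)$ vanishes on all sutures, then the support of $SFH(M,\ga)$ has $\psi$-width $\|\psi\|_M$.
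\end{proposition}

In \cite{FJR}, the width is identified with the sutured Thurston norm for any class. Under our assumption on $\psi$, a norm-minimizing surface can be made disjoint from the sutures, so the two norms agree.

For a framed knot $J$ in a balanced sutured manifold $Z$, let $Z_n$ be the result of $n$-surgery. For a closed curve $\eta$, let $\F(T)_\eta$ be the local system in which a periodic domain $S$ acts by $T^{S\cdot\eta}$.

\begin{proposition}[\cite{OS,GW,AP}]\label{prop: surgery}
There is an exact triangle
\[
SFH(Z)\to SFH(Z_n)\to SFH(Z_{n+1})\to SFH(Z),
\]
and the maps associated to disjoint knots commute. There is also such a triangle with coefficients in $\F(T)_\eta$, for any closed curve $\eta$ in the exterior of $J$.
\end{proposition}

The sutured statement is in \cite[\S 4]{GW}. The version with local coefficients is stated for closed manifolds in \cite{AP}. Its proof weights the polygons in the usual proof by intersection numbers with $\eta$, and it applies equally to sutured diagrams.

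\begin{proposition}[{\cite[Theorem 1.1]{AL}}]\label{prop: sphere}
For a closed $3$-manifold $Z$, we have $\HF(Z;\F(T)_\eta)=0$ if and only if $Z$ contains an embedded sphere $S$ with $S\cdot\eta\ne0$.
\end{proposition}

The last input is Zarev's bordered sutured theory \cite{Zar1,Zar2}, which we use only through the following consequence.

\begin{proposition}\label{prop: finite}
The parametrizations of size at most $C$ lie in finitely many $\Gamma(N)$-orbits.
\end{proposition}
\begin{proof}
Remove a disk from each $T_i$, put a single suture arc in this disk, and parametrize the complement by the genus one arc diagram according to $b$. The bordered sutured invariant is a type D structure over the tensor product of $k$ copies of the torus algebra. Let $D(b)$ be the summand in which exactly one arc is occupied on each torus. Its idempotents correspond to the tuples $x\in\prod_i\{u_i,v_i\}$. The part of the differential with idempotent coefficients computes $\bigoplus_xSFH(N,\ga_x)$ \cite{Zar2}. After cancellation, $D(b)$ is therefore homotopy equivalent to a type D structure with $\size(b)$ generators. Since the algebra is a finite set, only finitely many homotopy types have size at most $C$.

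The invariant of a cap is supported in the summand with one occupied arc. By the pairing theorem \cite{Zar1}, $D(b)$ and the invariants of the caps, parametrized by $b$, determine the sutured Floer homology of $N\cup X$ with $k$ balls removed. Hence they determine $\rk(X)$. So if $D(b)\simeq D(gb)$, then $g\in\Gamma(N)$.
\end{proof}

\subsection{Dehn twists}
We begin with three lemmas on surgeries.

\begin{lemma}\label{lem: disk}
Suppose $Z$ contains an embedded sphere $S$ with $S\cdot J\ne0$. Then $\dim SFH(Z_n)$ is independent of $n$.
\end{lemma}
\begin{proof}
Let $\eta$ be a parallel copy of $J$, and use the local system $\F(T)_\eta$. The sphere $S$ splits off a summand $S^1\times S^2$. Its twisted complex has two generators and differential $1+T^{S\cdot J}$, up to a unit. So the twisted homology of $Z$ vanishes, and those of $Z_n$ and $Z_{n+1}$ are isomorphic by Proposition \ref{prop: surgery}.

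The punctured sphere shows that the meridian of $J$ is torsion in the homology of the exterior. In $Z_n$, the curve $\eta$ is homologous to a multiple of this meridian. Hence the local system on $Z_n$ is trivial.
\end{proof}

\begin{lemma}\label{lem: annulus}
Let $J_1\cup J_2\subset Z$ be a framed link, and let $Z_{m,n}$ denote its surgeries. Suppose that for $i=1,2$, some embedded sphere in $Z$ meets $J_i$ transversely in exactly one point; it may meet the other component arbitrarily. Then
\[
\dim SFH(Z_{m,n+1})=\dim SFH(Z_{m+1,n}).
\]
\end{lemma}
\begin{proof}
We write $\infty$ for a component on which no surgery is performed. A neighborhood of the union of $J_i$ and its sphere is a punctured $S^1\times S^2$, and any integer surgery on $J_i$ turns it into a ball. Hence $SFH(Z_{m,\infty})$ and $SFH(Z_{\infty,n})$ have dimension $d=\frac12\dim SFH(Z)$ for all $m$ and $n$. By exactness, the maps
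\[
SFH(Z_{m+1,\infty})\to SFH(Z)\quad\text{and}\quad SFH(Z_{\infty,n+1})\to SFH(Z)
\]
are injective. Since the surgery maps commute, the two maps
\[
SFH(Z_{m+1,n+1})\to SFH(Z_{\infty,n+1})\quad\text{and}\quad SFH(Z_{m+1,n+1})\to SFH(Z_{m+1,\infty})
\]
have the same kernel. Their targets both have dimension $d$. So the third terms of their triangles, which are $SFH(Z_{m,n+1})$ and $SFH(Z_{m+1,n})$, have the same dimension.
\end{proof}

\begin{lemma}\label{lem: growth}
Suppose $Z$ is closed and $\dim\HF(Z_n)$ is bounded for infinitely many $n$. Then $Z$ contains an embedded sphere $S$ with $S\cdot J\ne0$.
\end{lemma}
\begin{proof}
This is a standard consequence of the pairing theorem of \cite{LOT18} and its twisted version. Let $A$ be a bounded type A module for the exterior of $J$. The solid torus giving $Z$ has a type D structure with one generator $y$ and $\delta y=\rho\otimes y$, where $\rho$ is $\rho_{12}$ or $\rho_{23}$ depending on the parametrization. Replace $\rho$ by $T\rho$ and pair with $A$. This gives a finitely generated free complex $B$ over $\F[T]$, and $B\otimes\F(T)$ computes $\HF(Z;\F(T)_J)$.

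The solid torus giving $Z_n$ has a type D structure consisting of a chain of $|n|$ generators joined by arrows labelled $\rho$, together with one more generator \cite[Theorem 11.26]{LOT18}. Since $A$ is bounded, its pairing with this structure differs from $B\otimes\F[T]/T^{|n|}$ by boundedly many generators and by a change of the differential of bounded rank. Hence
\[
\dim\HF(Z_n)=|n|\cdot\dim_{\F(T)}\HF(Z;\F(T)_J)+O(1).
\]
Now apply Proposition \ref{prop: sphere}.
\end{proof}

To apply these lemmas, let $a$ be a slope on $T_i$, and perform surgery on a curve of slope $a$ in $T_i\subset N\cup X$ with the framing given by $T_i$. The result $Z$ is the connected sum of the two manifolds obtained by filling the two sides of $T_i$ along $a$. The dual knot $J\subset Z$ is the connected sum of the two cores. The integer surgeries on $J$ are the manifolds $N\cup\tau_a^nX$, with a sign convention for $n$ that is the same on all cusps.

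\begin{proposition}\label{prop: invisible}
We have $G(N)\subset\Gamma(N)$.
\end{proposition}
\begin{proof}
If $a$ is a disk slope, then the sphere in $N(a)$ gives a sphere in $Z$ to which Lemma \ref{lem: disk} applies.

If $a$ and $a'$ form an annulus pair, perform the surgery above on both tori, and let $J_1$ and $J_2$ be the dual knots. Since $a'$ is null-homotopic in $N(a)$, it bounds an embedded disk there by Dehn's lemma. This disk caps off to a sphere meeting $J_2$ exactly once. By symmetry, there is such a sphere for $J_1$. Then Lemma \ref{lem: annulus} applies.
\end{proof}

\begin{proposition}\label{prop: multitwist}
Let $a_i$ be a slope on $T_i$ for each $i$. If $g=\prod_i\tau_{a_i}^{e_i}$ lies in $\Gamma(N)$, then $g\in G(N)$.
\end{proposition}
\begin{proof}
By Proposition \ref{prop: invisible}, we may multiply $g$ by elements of $G(N)$. So we may assume that the slopes $a_i$ with $e_i\ne0$ are not disk slopes and have pairwise distinct normal closures. We claim that then all $e_i$ vanish.

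Suppose not. Among the indices with $e_i\ne0$, choose $i$ so that $\nc{a_i}$ is minimal under inclusion. Then for $j\ne i$ with $e_j\ne0$, the slope $a_j$ is not null-homotopic in $N(a_i)$. If $e_j=0$, we are free to change $a_j$. At most one slope on $T_j$ is null-homotopic in $N(a_i)$, so we can arrange the same for these $j$.

Let $K$ be the twisted $I$-bundle over the Klein bottle. It is irreducible with incompressible boundary. Filling it along its rational longitude gives $S^1\times S^2$, in which the sphere meets the core algebraically twice, and all other fillings are rational homology spheres. For $j\ne i$, let the cap $X_j$ be $K$, with its rational longitude glued to $a_j$. By Lemma \ref{lem: disk}, twisting this cap along $a_j$ does not change $\rk$ (cf.\ \cite{BGW}). Let $X_i$ be a solid torus whose meridian meets $a_i$ once. Then for all $t\in\Z$ we have
\[
\rk(\tau_{a_i}^{te_i}X)=\rk(g^tX)=\rk(X).
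\]
The manifolds on the left are integer surgeries on the core $J$ of $N(a_i)$ in the closed manifold
\[
Y=N(a_i)\cup\bigcup_{j\ne i}X_j.
\]
By Lemma \ref{lem: growth}, some sphere in $Y$ has nonzero intersection number with $J$.

Write $N(a_i)$ as a connected sum of irreducible manifolds and copies of $S^1\times S^2$. An irreducible summand with incompressible boundary remains irreducible after the copies of $K$ are attached. Any other irreducible summand with boundary is a solid torus. Its meridian is not $a_j$, so it becomes a rational homology sphere. Hence the spherical classes in $H_2(Y;\Q)$ are spanned by the non-separating spheres of the $S^1\times S^2$ summands of $N(a_i)$. One of these spheres therefore has nonzero intersection number with $J$. So $a_i$ is a disk slope, which is a contradiction.
\end{proof}

\subsection{Proofs of the main theorems}
We now assume Theorem \ref{thm: anosov}, whose proof in \S\ref{sec: anosov} does not use this subsection.

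\begin{proof}[Proof of Theorem \ref{thm: symmetry}]
The projection of $\Gamma(N)$ to $SL(H_1(T_i;\Z))$ contains no Anosov element. Two parabolic elements with different invariant slopes generate a group containing an Anosov element. Hence the projection is either finite, or it preserves a slope $a_i$ and contains a power of $\tau_{a_i}$ generating a subgroup of finite index. In the finite case, choose $a_i$ arbitrarily.

Let $A\cong\Z^k$ be the group generated by the $\tau_{a_i}$. Then $\Gamma(N)\cap A$ has finite index in $\Gamma(N)$. By Proposition \ref{prop: invisible}, every disk twist and every annulus twist lies in $\Gamma(N)$. Its slopes must then be among the $a_i$, so $G(N)\subset\Gamma(N)\cap A$. By Proposition \ref{prop: multitwist}, equality holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
We have just seen that $G(N)\subset A\cong\Z^k$. Since sutured collars are caps, the size is invariant under $\Gamma(N)$, and in particular under $G(N)$. The finiteness follows from Proposition \ref{prop: finite} and Theorem \ref{thm: symmetry}.
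\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: main}]
A disk slope or an annulus pair gives a sphere with nonzero intersection number with a core, and this persists in any further filling. So $G(N)$ is trivial in Term (1), which then follows from the two theorems.

In Term (2), if all the sequences are bounded, then so is $\size(g^nb)$. Thus two of the parametrizations $g^nb$ lie in the same $G(N)$-orbit, and a positive power of $g$ lies in $G(N)$. The converse follows from Proposition \ref{prop: invisible}.

Term (3) was shown in the proof of Theorem \ref{thm: symmetry}.
\end{proof}

\section{Anosov maps}\label{sec: anosov}
In this section, we prove Theorem \ref{thm: anosov}. Suppose that $g\in\Gamma(N)$ has an Anosov component. We freely replace $g$ by a positive power.

\subsection{Step I: An invariant plane}
In this step, we show that $g$ acts on $H^1(N;\R)$ and find the plane $E$ of \S\ref{sec: farey}.

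We have $b_1(N)=k$. Fix a basis of $H_1(N;\Z)$ modulo torsion, and let $\Delta(x)$ be the determinant of the classes $[x_1],\dots,[x_k]$ in this basis. It is an integral multilinear form on $\prod_iH_1(T_i;\Z)$. If $x$ is a tuple of slopes with $\Delta(x)\ne0$, then $N(x)$ is a rational homology sphere, and
\[
|\Delta(x)|\le|H_1(N(x);\Z)|\le\dim\HF(N(x))\le s(x).
\]
Since $s(g^nx)=s(x)$, the forms $\Delta\circ g^n$ have bounded coefficients. After passing to a power, we have $\Delta\circ g=\Delta$.

Choose a parametrization $(u_i,v_i)$ with $\Delta(u)\ne0$, such as a meridian--longitude system of the original link. For each $n$, there is a rational matrix $M^{(n)}$ with
\[
[g^nv_i]=\sum_jM^{(n)}_{ij}[g^nu_j]\in H_1(N;\Q).
\]
It is the linking matrix of the framed cores in $N(g^nu)$, so it is symmetric. Its principal minors are quotients of values of $\Delta\circ g^n$, so they do not depend on $n$. The principal minors of sizes one and two determine the entries of a symmetric matrix up to sign. Hence $M^{(n)}=M^{(n')}$ for some $n<n'$, which means that $g^{n'-n}$ preserves the kernel of $H_1(\pa N;\Q)\to H_1(N;\Q)$.

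Thus, after passing to a power, $g$ preserves the image $W$ of the injective restriction map $H^1(N;\R)\to H^1(\pa N;\R)$. We identify $H^1(N;\R)$ with $W$. It is a rational Lagrangian subspace.

We may assume that the Anosov component of $g$ has eigenvalues $\la>1$ and $\la^{-1}$. These are Galois conjugate quadratic irrationals. The quotient $H^1(\pa N;\R)/W$ is dual to $W$, so one of them is an eigenvalue on $W$. Since $W$ is rational, both are. Choose an eigenvector $\varphi\in W$ defined over $\Q(\la)$ with $\varphi\circ g=\la^{-1}\varphi$, and let $\varphi'$ be its Galois conjugate. Let $E$ be the rational $g$-invariant plane spanned by $\varphi$ and $\varphi'$. In particular, $k\ge2$. Let
\[
I=\{i\mid\varphi|_{T_i}\ne0\}.
\]
This set is nonempty, and we may assume $1\in I$. For $i\in I$, the map $g_i$ is Anosov and the restriction $E\to H^1(T_i;\R)$ is an isomorphism. For $i\notin I$, this restriction is zero.

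\subsection{Step II: The Farey system}
In this step, we apply Theorem \ref{thm: gap} to the supports of sutured Floer homology.

Let $\pi:H\to E^*$ be the projection, and let $\Lambda_i=H_1(T_i;\Z)$ for $i\in I$. For a tuple of slopes $x=(x_i)_{i\in I}$, define
\[
P(x)=\bigcup_y\pi(\supp(x,y)),
\]
where $y$ runs over all tuples of slopes on the cusps outside $I$. On those cusps, the shifts in Proposition \ref{prop: bypass} are killed by $\pi$. Since every slope is reached from any given basis by a chain of Farey triangles, it suffices to let each entry of $y$ run over any one basis. In particular, $P(x)$ is finite.

By Proposition \ref{prop: bypass} for the cusps in $I$, the sets $P(x)$ form a Farey system. Fix bases on the cusps outside $I$ and use their images under $g^n$. Then
\[
\#P(g^nx)\le\sum_ys(g^n(x,y))=\sum_ys(x,y),
\]
where $y$ has entries in the fixed bases. So Theorem \ref{thm: gap} applies.

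Choose a nonzero rational $\psi\in E$, and let $a$ and $\psi_n$ be as in \S\ref{sec: farey}. Let $x^{(n)}$ be the tuple that agrees with $g^na$ on $I$ and with any fixed slopes elsewhere. Then $\psi_n$ vanishes on all entries of $x^{(n)}$. We conclude that, for some $c>0$ and all large $n$,
\begin{equation}\label{eq: gap}
\text{distinct elements of }\psi_n(\supp(x^{(n)}))\text{ differ by at least }c\la^n.
\end{equation}

\subsection{Step III: Filling one cusp}
In this step, we contradict \eqref{eq: gap}. Write $\alpha_n=g_1^na_1$ for the first entry of $x^{(n)}$, and let $N_n=N(\alpha_n)$. Fix disjoint horospherical tori in the cusps of $N$, and let $l_n$ be the length of $\alpha_n$. Since $g_1$ is Anosov, $l_n\to\infty$. So $N_n$ is hyperbolic for large $n$ by Thurston's Dehn filling theorem. The class $\psi_n$ extends uniquely to $N_n$.

The following estimate is a standard application of the length bound for essential surfaces. See Baker--Taylor \cite{BT} for sharper results on the Thurston norm under Dehn filling.

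\begin{lemma}\label{lem: norm}
For large $n$, we have
\[
\Big(1-\frac{6}{l_n}\Big)\|\psi_n\|_N\le\|\psi_n\|_{N_n}<\|\psi_n\|_N.
\]
\end{lemma}
\begin{proof}
By scaling, we may assume that $\psi_n$ is integral. Take an essential norm-minimizing surface dual to $\psi_n$ in $N$. All its components have negative Euler characteristic. Its boundary on $T_1$ is nonempty and has slope $\alpha_n$. Capping off these circles gives the strict inequality.

For the other inequality, take an essential norm-minimizing surface $\widehat S$ in $N_n$. Again all its components have negative Euler characteristic. Isotope it to meet the core transversely in the minimal number $q$ of points, and let $S=\widehat S\cap N$. Then $S$ is incompressible. Indeed, the boundary of a compressing disk bounds a disk in $\widehat S$, and since $N_n$ is irreducible, exchanging the two disks would reduce $q$. As $\pa N$ consists of tori and $S$ has no annulus component, $S$ is also boundary-incompressible.

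The total length of the boundary slopes of an essential surface is at most $6|\chi|$ by Agol \cite[Theorem 5.1]{Ago} and Lackenby \cite{Lac}. Hence $ql_n\le6|\chi(S)|$, and
\[
\|\psi_n\|_{N_n}=|\chi(S)|-q\ge\Big(1-\frac6{l_n}\Big)|\chi(S)|\ge\Big(1-\frac6{l_n}\Big)\|\psi_n\|_N.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem: filling}
For large $n$, the set $\psi_n(\supp(x^{(n)}))$ contains two numbers whose difference is $\|\psi_n\|_{N_n}$.
\end{lemma}
\begin{proof}
Orientation reversal does not affect the statement. Let $\ga'$ consist of the sutures of $\ga_{x^{(n)}}$ on $T_2,\dots,T_k$. Take a sutured Heegaard diagram for $(N,\ga_{x^{(n)}})$, and cap off with a disk one of the two boundary circles corresponding to the sutures on $T_1$. We may assume that the new diagram is admissible. It represents $(N_n,\ga')$ with one ball removed, so its homology has the same support as $SFH(N_n,\ga')$.

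The two diagrams have the same generators. A domain of multiplicity $j$ on the new disk changes the $H$-grading of the old diagram by $j[\alpha_n]$, for a fixed orientation of $\alpha_n$. We have $[\alpha_n]\ne0$ in $H$, since $\varphi(\alpha_n)\ne0$. So the new complex is filtered, and its associated graded complex is the old one. Since $\psi_n(\alpha_n)=0$, both complexes split according to the value of $\psi_n$.

Therefore, up to a translation, the values of $\psi_n$ on the support of $SFH(N_n,\ga')$ form a subset of $\psi_n(\supp(x^{(n)}))$. By Proposition \ref{prop: width}, this subset has diameter $\|\psi_n\|_{N_n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: anosov}]
By Proposition \ref{prop: width}, the set $\psi_n(\supp(x^{(n)}))$ has diameter $\|\psi_n\|_N$. By Lemmas \ref{lem: norm} and \ref{lem: filling}, it contains two numbers whose difference is strictly smaller than this diameter, but smaller by at most $6\|\psi_n\|_N/l_n$. Compare the larger of the two with the maximum of the set, and the smaller with the minimum. In at least one case, we obtain two distinct elements of the set that differ by at most $6\|\psi_n\|_N/l_n$.

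By \eqref{eq: psi n}, we have $\|\psi_n\|_N=O(\la^n)$. Since $l_n\to\infty$, this difference is $o(\la^n)$, which contradicts \eqref{eq: gap}.
\end{proof}

\begin{thebibliography}{LOT18}
\bibitem[Ago00]{Ago} I. Agol, \emph{Bounds on exceptional Dehn filling}, Geom. Topol. 4 (2000).
\bibitem[AL19]{AL} A. Alishahi and R. Lipshitz, \emph{Bordered Floer homology and incompressible tangles}, Ann. Inst. Fourier 69 (2019).
\bibitem[AP10]{AP} Y. Ai and T. Peters, \emph{The twisted Floer homology of torus bundles}, Algebr. Geom. Topol. 10 (2010).
\bibitem[BGW13]{BGW} S. Boyer, C. McA. Gordon, and L. Watson, \emph{On L-spaces and left-orderable fundamental groups}, Math. Ann. 356 (2013).
\bibitem[BLSY26]{BLSY} J. A. Baldwin, Z. Li, S. Sivek, and F. Ye, \emph{A spectral sequence from knot Floer homology to instanton knot homology}, arXiv:2612.26867.
\bibitem[Bra80]{Bra} W. R. Brakes, \emph{Manifolds with multiple knot-surgery descriptions}, Math. Proc. Cambridge Philos. Soc. 87 (1980).
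\bibitem[BS22]{BS} J. A. Baldwin and S. Sivek, \emph{Khovanov homology detects the trefoils}, Duke Math. J. 171 (2022).
\bibitem[BT19]{BT} K. L. Baker and S. A. Taylor, \emph{Dehn filling and the Thurston norm}, J. Differential Geom. 112 (2019).
\bibitem[EVZ17]{EVZ} J. B. Etnyre, D. S. Vela-Vick, and R. Zarev, \emph{Sutured Floer homology and invariants of Legendrian and transverse knots}, Geom. Topol. 21 (2017).
\bibitem[FJR11]{FJR} S. Friedl, A. Juh\'asz, and J. Rasmussen, \emph{The decategorification of sutured Floer homology}, J. Topol. 4 (2011).
\bibitem[GM95]{GM} R. E. Gompf and K. Miyazaki, \emph{A well-disguised ribbon knot}, Topology Appl. 64 (1995).
\bibitem[Gor02]{Gor} C. McA. Gordon, \emph{Links and their complements}, Contemp. Math. 314 (2002).
\bibitem[GW10]{GW} J. E. Grigsby and S. M. Wehrli, \emph{On the colored Jones polynomial, sutured Floer homology, and knot Floer homology}, Adv. Math. 223 (2010).
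\bibitem[HKM08]{HKM} K. Honda, W. H. Kazez, and G. Mati\'c, \emph{Contact structures, sutured Floer homology and TQFT}, arXiv:0807.2431.
\bibitem[Hon00]{Hon} K. Honda, \emph{On the classification of tight contact structures I}, Geom. Topol. 4 (2000).
\bibitem[HRW24]{HRW} J. Hanselman, J. Rasmussen, and L. Watson, \emph{Bordered Floer homology for manifolds with torus boundary via immersed curves}, J. Amer. Math. Soc. 37 (2024).
\bibitem[HW18]{HW} M. Hedden and L. Watson, \emph{On the geography and botany of knot Floer homology}, Selecta Math. 24 (2018).
\bibitem[Iso26]{Iso} \emph{Sutured instanton homology is isomorphic to sutured Heegaard Floer homology}, arXiv:2612.38353.
\bibitem[Joh79]{Joh} K. Johannson, \emph{Homotopy equivalences of 3-manifolds with boundaries}, Lecture Notes in Math. 761, Springer, 1979.
\bibitem[Juh06]{Juh} A. Juh\'asz, \emph{Holomorphic discs and sutured manifolds}, Algebr. Geom. Topol. 6 (2006).
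\bibitem[KM10]{KM} P. Kronheimer and T. Mrowka, \emph{Knots, sutures, and excision}, J. Differential Geom. 84 (2010).
\bibitem[Lac00]{Lac} M. Lackenby, \emph{Word hyperbolic Dehn surgery}, Invent. Math. 140 (2000).
\bibitem[LOT13]{LOT13} R. Lipshitz, P. Ozsv\'ath, and D. Thurston, \emph{A faithful linear-categorical action of the mapping class group of a surface with boundary}, J. Eur. Math. Soc. 15 (2013).
\bibitem[LOT18]{LOT18} R. Lipshitz, P. Ozsv\'ath, and D. Thurston, \emph{Bordered Heegaard Floer homology}, Mem. Amer. Math. Soc. 254 (2018).
\bibitem[LY22]{LY} Z. Li and F. Ye, \emph{Instanton Floer homology, sutures, and Heegaard diagrams}, J. Topol. 15 (2022).
\bibitem[MP18]{MP} A. N. Miller and L. Piccirillo, \emph{Knot traces and concordance}, J. Topol. 11 (2018).
\bibitem[Mye93]{Mye} R. Myers, \emph{Excellent 1-manifolds in compact 3-manifolds}, Topology Appl. 49 (1993).
\bibitem[OS04]{OS} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and three-manifold invariants: properties and applications}, Ann. of Math. 159 (2004).
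\bibitem[TY26]{TY} L. Tang and F. Ye, \emph{Eigendecomposition for instantons via $\infty$-category}, arXiv preprint, November 2026.
\bibitem[Zar09]{Zar1} R. Zarev, \emph{Bordered Floer homology for sutured manifolds}, arXiv:0908.1106.
\bibitem[Zar10]{Zar2} R. Zarev, \emph{Joining and gluing sutured Floer homology}, arXiv:1010.3496.
\end{thebibliography}

\end{document}
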